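\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\onestep}{\leftrightarrow}
\newcommand{\sevstep}{\leftrightsquigarrow}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\kCR}{$k$-\textsc{Coloring Reconfiguration}}
\newcommand{\LCR}{\textsc{Link Cover Reconfiguration}}

\title{Reconfiguration of Colorings in Unit Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two proper $k$-colorings of a graph are \emph{adjacent} if they differ at a single vertex.
We study the problem of deciding whether two given $k$-colorings are joined by a sequence of adjacent ones.
This problem is known to be PSPACE-complete for chordal graphs when $k$ is a large constant, and polynomial-time solvable for $(k-2)$-connected chordal graphs.
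Its complexity for interval graphs has been open, even with $k$ given in the input.
We show that there is a constant $k_0$ such that, for every fixed $k \ge k_0$, the problem is PSPACE-complete already for unit interval graphs.
The hardness holds even if the graph is $(k-k_0)$-connected and has only two cliques of size $k$, whereas the problem is trivial with one such clique.
We first prove the hardness of a token covering problem on grids of fixed height.
We then embed this problem in a chain of cliques, padded so tightly that a counting argument controls all reachable colorings.
The constant $k_0$ is large, and the case $k=4$ is still open.
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a search problem can be turned into another by small changes, each of which results in a solution again (see the surveys~\cite{Heuvel13,Nishimura18}).
One of the central examples is \kCR{}, where the solutions are the proper $k$-colorings of a graph and a change recolors one vertex.
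It is polynomial-time solvable for $k \le 3$~\cite{CerecedaHJ11} and PSPACE-complete for every $k \ge 4$~\cite{BonsmaC09}.
For large constants $k$, it remains PSPACE-complete for graphs of bounded bandwidth~\cite{Wrochna18} and for chordal graphs~\cite{HatanakaIZ19}.
On the positive side, all $k$-colorings of a chordal graph without a $k$-clique are reachable from each other~\cite{BonamyJLPP14}, and Bonsma and Paulusma~\cite{BonsmaP19} gave a polynomial-time algorithm for $(k-2)$-connected chordal graphs.

In this paper, we study the problem on \emph{interval graphs} and \emph{unit} (equivalently, \emph{proper}) \emph{interval graphs}.
Several reconfiguration problems that are hard for chordal graphs become tractable for interval graphs.
This happens for dominating sets~\cite{HaddadanIMNOST16}, for independent sets under token sliding~\cite{BonamyB17}, and for $c$-colorable sets~\cite{ItoO18}.
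For colorings, the situation has been unclear.
Bonsma and Paulusma~\cite{BonsmaP19} showed that the tables of their dynamic programming can grow exponentially on unit interval graphs, and they recorded the complexity for this class as open even for $k=4$.
The variant in which each vertex has its own list of colors is PSPACE-complete for threshold graphs, and hence for interval graphs~\cite{HatanakaIZ15}.
Without lists, to the best of our knowledge, no hardness result was known for interval graphs, even when $k$ is a part of the input.

\subsection*{Our contribution}

We show that the problem is PSPACE-complete for unit interval graphs for every sufficiently large fixed $k$ (Theorem~\ref{thm:main}).
This determines its complexity for interval graphs and for unit interval graphs, both for arbitrary $k$ and for all but finitely many fixed $k$.
It does not settle the case $k=4$.
Table~\ref{tbl:summary} compares the result with earlier ones.
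A $k$-colorable unit interval graph is chordal and has bandwidth less than $k$, so the theorem is a common strengthening of the hardness results for colorings in~\cite{HatanakaIZ19,Wrochna18}.

\begin{table}[ht]
\centering
\caption{The complexity of \kCR{}. Here $k_0$ is an absolute constant.}
\label{tbl:summary}
\vspace*{.5ex}
\begin{tabular}{c|c|c|c}
 & $k \le 3$ & $k=4$ & every large fixed $k$ \\ \hline
general & P~\cite{CerecedaHJ11} & PSPACE-c~\cite{BonsmaC09} & PSPACE-c~\cite{BonsmaC09} \\ \hline
chordal & P & ? & PSPACE-c~\cite{HatanakaIZ19} \\ \hline
interval & P & ? & PSPACE-c (Thm~\ref{thm:main}) \\ \hline
unit interval & P & ? & PSPACE-c (Thm~\ref{thm:main}) \\ \hline
$(k-k_0)$-connected unit interval & P & ? & PSPACE-c (Thm~\ref{thm:main}) \\ \hline
$(k-2)$-connected chordal & P & P~\cite{BonsmaP19} & P~\cite{BonsmaP19} \\ \hline
\end{tabular}
\end{table}

The hard instances are close to the known tractable ones in two respects.
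They are $(k-k_0)$-connected, so the algorithm in~\cite{BonsmaP19} cannot be extended to $(k-c)$-connected graphs for every constant $c$ unless $\mathrm{P}=\mathrm{PSPACE}$.
They also have only two $k$-cliques, and this number cannot be reduced (Proposition~\ref{prop:one-clique}).

The usual way of removing lists is to attach to each vertex a $k$-clique, whose colors can never change~\cite{BonsmaC09,Wrochna18}.
This is not available here, since in an interval graph a $k$-clique prevents any interaction between its two sides.
We use instead a layered construction, similar in outline to the reduction of Ito and Otachi~\cite{ItoO18} for colorable sets in co-comparability graphs, which builds on~\cite{KaminskiMM12}.
They add padding vertices to a chain of cliques, and a tight count forces the padding to behave as intended, layer after layer.
In our setting the padding has to move, because the layers need a free color in order to be recolored.
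We therefore leave exactly one unit of slack in the count.
As in their algorithm for interval graphs, one unit is enough to perform exchanges one after another.
The main work is to show that the slack can travel along the whole graph but can never be duplicated (Section~\ref{ssec:gates}).

Static problems with precolored vertices in unit interval graphs were studied by Marx~\cite{Marx06} and by Bosek and Zych-Pawlewicz~\cite{BosekZ22}.
The only hardness result that our proofs rely on is that of Wrochna~\cite{Wrochna18}.

\section{Preliminaries}

A \emph{$k$-coloring} of a graph is a map from its vertices to a set of $k$ colors under which the ends of each edge differ.
A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.

\subsection{Reconfiguration of colorings}

For $k$-colorings $f$ and $f'$ of a graph, we write $f \onestep f'$ if they differ at exactly one vertex.
We write $f \sevstep f'$ if $f'$ is obtained from $f$ by zero or more such steps.
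For a fixed $k$, our problem is the following.
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item[] \textbf{Problem:} \kCR
  \item[] \textbf{Input:} A graph $G$ and $k$-colorings $f$ and $f'$ of $G$.
  \item[] \textbf{Question:} Does $f \sevstep f'$ hold?
\end{itemize}
The problem belongs to PSPACE by Savitch's theorem.
Note that no step recolors a vertex of a $k$-clique.

Our reductions start from a problem on words.
Let $H=(\Sigma,E)$ be a digraph, possibly with loops.
A word $x_1 \cdots x_L$ over $\Sigma$ is an \emph{$H$-word} if $(x_i,x_{i+1}) \in E$ for all $i<L$.

\begin{proposition}[\cite{Wrochna18}]
\label{prop:words}
There is a fixed digraph $H$ for which the following problem is PSPACE-complete: given two $H$-words of equal length, decide whether one can be transformed into the other by changing one symbol at a time so that all intermediate words are $H$-words.
\end{proposition}

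\subsection{Graph classes}

An \emph{interval graph} is the intersection graph of finitely many intervals on the real line.
It is a \emph{unit interval graph} if the intervals can be chosen to have equal length.
Open and closed intervals define the same classes, and we use open ones.
Interval graphs are \emph{chordal}; that is, they have no induced cycle on four or more vertices.

A vertex is \emph{simplicial} if its neighbors form a clique.
Every chordal graph that is not complete has two nonadjacent simplicial vertices (see~\cite{Golumbic04}).
The standard elimination argument for recoloring (cf.~\cite{BonamyJLPP14}) thus gives the following fact.

\begin{proposition}
\label{prop:one-clique}
Let $f$ and $f'$ be $k$-colorings of a chordal graph $G$ with at most one $k$-clique.
Then $f \sevstep f'$ if and only if $f$ and $f'$ agree on that clique, if it exists.
\end{proposition}
\begin{proof}
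The condition is clearly necessary.
For the converse, we use induction on $|V(G)|$.
Let $K$ be the $k$-clique, or the empty set if there is none.
If $V(G) \ne K$, then there is a simplicial vertex $v \notin K$, and its degree is at most $k-2$.
Follow a sequence for $G-v$.
Whenever a neighbor of $v$ is about to take the color of $v$, first give $v$ a color missing from its closed neighborhood.
At the end, give $v$ the color $f'(v)$.
\end{proof}

\section{PSPACE-hardness of \LCR{} on boards of fixed height}
\label{sec:boards}

A \emph{board} consists of a grid of \emph{cells} $(r,j)$, with rows $1 \le r \le w$ and columns $1 \le j \le n$, together with a set of links and a list of brackets.
A \emph{link} is a pair $\{(r,j),(r,j+1)\}$, whose two cells are its \emph{ends}.
A \emph{bracket} is a nonempty set of consecutive cells of one column.
Brackets may overlap or coincide.

Each bracket has one \emph{token}, and a \emph{placement} $\pi$ puts each token on a cell of its bracket.
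Tokens may share a cell.
The occupied cells are \emph{covered}, and $\cov(\pi)$ denotes the set of them.
A placement is \emph{feasible} if every link has a covered end.
We write $\pi \onestep \pi'$ if both placements are feasible and they differ only in tokens of a single column, and we define $\pi \sevstep \pi'$ accordingly.
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item[] \textbf{Problem:} \LCR
  \item[] \textbf{Input:} A board and feasible placements $\pi$ and $\pi'$.
  \item[] \textbf{Question:} Does $\pi \sevstep \pi'$ hold?
\end{itemize}

\begin{theorem}
\label{thm:boards}
There is a constant $w$ such that \LCR{} is PSPACE-hard on boards with $w$ rows and at most $w$ brackets in each column.
\end{theorem}

Chains of brackets and links will act as wires, much like the wires in~\cite{HearnD05} and the forbidding paths in~\cite{BonsmaC09}.
A bracket that crosses a wire can lend its token to that wire.
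We neutralize this by taking more parallel copies of the wire than there are brackets crossing it.

\begin{proof}[Proof of Theorem~\ref{thm:boards}]
Let $H=(\Sigma,E)$ be as in Proposition~\ref{prop:words}, and let $L$ be the length of the two given words.
Put $d=|\Sigma|$, $q=|\Sigma^2 \setminus E|$, and $N=2^q$.

The board has $w=2d(2N+1)$ rows, divided into $2d$ \emph{bands} of $2N+1$ consecutive rows.
Within a band, we number the rows $0,\dots,2N$ and call each pair of rows $\{2p-1,2p\}$, $1 \le p \le N$, a \emph{lane}.
In each of the two halves of the board, the $d$ bands are indexed by $\Sigma$.
For $1 \le i \le L$ and $a \in \Sigma$, the \emph{band of $(i,a)$} is the band with index $a$ in the first half if $i$ is odd, and in the second half if $i$ is even.
Let $t_i=3+(i-1)(q+5)$.
The board has $t_L+2$ columns and three kinds of gadgets.

\medskip\noindent\emph{Selectors.}
Column $t_i$ has $d-1$ brackets, each equal to the whole column.
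The \emph{root} of $(i,a)$ is the cell of column $t_i$ in row $0$ of the band of $(i,a)$.
Thus at least one of the $d$ roots in column $t_i$ is always uncovered.

\medskip\noindent\emph{Ladders.}
The \emph{right ladder} of $(i,a)$ lies in the band of $(i,a)$ and has brackets $R_0,\dots,R_{2N-1}$.
The bracket $R_s$ consists of the cells in rows $s$ and $s+1$ of column $t_i+1$ if $s$ is even, and of column $t_i+2$ if $s$ is odd.
The ladder has one link in each row $s \in \{0,\dots,2N-1\}$.
For $s=0$ it joins the root to a cell of $R_0$, and for $s \ge 1$ it joins a cell of $R_{s-1}$ to a cell of $R_s$.
The cell in row $2p$ of column $t_i+2$ is the \emph{port} of the lane $\{2p-1,2p\}$.
The \emph{left ladder} of $(i,a)$ and its ports are obtained by reflection in column $t_i$.

A ladder is \emph{closed} if the token of $R_s$ is in row $s$ for all $s$, and \emph{open} if it is in row $s+1$ for all $s$.
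A closed ladder covers all its links and none of its ports, while an open ladder covers all its ports.
If the root is uncovered in a feasible placement, then the ladder is closed, by induction on $s$.
If the root is covered, then we can open a closed ladder by moving the tokens of $R_0,R_1,\dots$ in this order, and the links of the ladder stay covered throughout.

\medskip\noindent\emph{Strands.}
Fix $i<L$, and list $\Sigma^2 \setminus E$ as $(a_1,b_1),\dots,(a_q,b_q)$.
For each $e \in \{1,\dots,q\}$, we create $2^{e-1}$ \emph{strands of type $e$}, which gives fewer than $N$ strands in total.
Each strand of type $e$ receives a \emph{first lane} in the band of $(i,a_e)$ and a \emph{second lane} in the band of $(i+1,b_e)$, and no lane is given to two of these strands.
We require the following.
\begin{quote}
($*$) If $e<e'$, then the second lanes of type $e$ are farther from the boundary between the two halves of the board than the second lanes of type $e'$.
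\end{quote}
To achieve this, sort the pairs by nonincreasing distance of the band of $(i+1,b_e)$ from that boundary, and hand out the lanes of each band from the outside in.

Let $c=t_i+2+e$.
A strand of type $e$ has one bracket in each of the $q$ columns $t_i+3,\dots,t_{i+1}-3$.
This bracket consists of the two cells of the first lane in a column before $c$, and of the two cells of the second lane in a column after $c$.
In column $c$, it is the smallest bracket containing both lanes, and we call it \emph{long}.
The strand also has $q+1$ links, one between each two consecutive columns from $t_i+2$ to $t_{i+1}-2$.
The links before column $c$ lie in the first lane, start at its port in the right ladder of $(i,a_e)$, and alternate between the two rows of the lane.
The links after column $c$ alternate between the rows of the second lane and finish at its port in the left ladder of $(i+1,b_e)$.
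Hence a strand is a chain of pairwise disjoint links between two ports, and each of its brackets contains one end of each of two consecutive links.

This completes the board.
Every column has at most $dN \le w$ brackets.

\begin{claim}
\label{clm:forbidden}
If $(a,b) \notin E$ and $i<L$, then every feasible placement covers the root of $(i,a)$ or the root of $(i+1,b)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:forbidden}]
Let $(a,b)=(a_e,b_e)$, and suppose that both roots are uncovered.
Then their ladders are closed, and so all ports of the strands of type $e$ are uncovered.
These strands have $(q+1)2^{e-1}$ pairwise disjoint links but only $q2^{e-1}$ brackets.
Any other bracket that contains a non-port end of one of these links is long.
It is not of a type $e'>e$, because in column $t_i+2+e'$ the strands of type $e$ are in their second lanes, which it misses by ($*$).
There are only $2^{e-1}-1$ long brackets of types smaller than $e$.
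Thus some link is uncovered, a contradiction.
\end{proof}

For a feasible placement $\pi$, let $\psi(\pi)$ be the word whose $i$th symbol is the first $a$, in a fixed order of $\Sigma$, such that the root of $(i,a)$ is uncovered.
By Claim~\ref{clm:forbidden}, this is an $H$-word.
If $\pi \onestep \pi'$, then $\psi(\pi)$ and $\psi(\pi')$ differ in at most one position.

A strand \emph{leans} on one of its ports if its tokens cover all its links other than the one at that port.
If both ports are covered, we can make the strand lean on the other port by moving its tokens one by one, starting next to that other port.
We say that a placement \emph{represents} an $H$-word $x$ if
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item for all $i$, the root of $(i,a)$ is covered and its ladders are open for each $a \ne x_i$, and the ladders of $(i,x_i)$ are closed; and
  \item every strand leans on a port of an open ladder.
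\end{itemize}
Such a placement $\pi$ is feasible and satisfies $\psi(\pi)=x$.
Every $H$-word has one, since no strand joins a ladder of $(i,x_i)$ to a ladder of $(i+1,x_{i+1})$.

\begin{claim}
\label{clm:represent}
If $\pi$ and $\pi'$ represent $H$-words $x$ and $x'$ that differ in at most one position, then $\pi \sevstep \pi'$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:represent}]
If $x=x'$, we only have to permute tokens within the columns $t_i$ and to change the leaning of strands whose two ports are both covered.
Assume now that $x_i \ne x'_i$.
Since $x'$ is an $H$-word, each strand with a port in a ladder of $(i,x'_i)$ has its other port in an open ladder.
We make all these strands lean on their other ports and close the two ladders of $(i,x'_i)$.
Then we move the token on the root of $(i,x'_i)$ to the root of $(i,x_i)$, and open the ladders of $(i,x_i)$.
The resulting placement represents $x'$, so the first case applies.
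\end{proof}

The reduction outputs placements representing the two given words.
Claim~\ref{clm:represent} turns a transformation between the words into one between the placements, and $\psi$ does the converse.
\end{proof}

\section{Unit interval graphs}
\label{sec:unit}

In this section, we prove the main result.

\begin{theorem}
\label{thm:main}
There is a constant $k_0$ such that, for every fixed $k \ge k_0$, \kCR{} is PSPACE-complete for unit interval graphs.
This holds even for $(k-k_0)$-connected unit interval graphs with exactly two $k$-cliques.
\end{theorem}

Let $w$ be the constant of Theorem~\ref{thm:boards}, let $k_0=8w+6$, and fix $k \ge k_0$.
Consider a board with $w$ rows, $n$ columns, and at most $w$ brackets in each column.
We first construct a graph $G$ and a $k$-coloring $f_\pi$ for each feasible placement $\pi$ (Section~\ref{ssec:construction}).
We then simulate the moves of tokens by recolorings (Section~\ref{ssec:forward}).
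For the converse, we find an invariant of the reachable colorings (Section~\ref{ssec:gates}) and use it to recover the moves of tokens (Section~\ref{ssec:backward}).

\subsection{The construction}
\label{ssec:construction}

The $k$ colors are six \emph{padding colors}, identified with $\mathbb{Z}_6$, and the following $m=k-6$ \emph{main colors}:
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item a \emph{signal color} $\sigma_r$ for each row $r$;
  \item \emph{helper colors} $\alpha_{r,j}$ and $\beta_{r,j}$ for each row $r$, with $j$ taken modulo $2$;
  \item \emph{bracket colors} $\tau_{i,j}$ for $1 \le i \le w$, with $j$ taken modulo $3$;
  \item \emph{extra colors} $\xi_1,\dots,\xi_{k-k_0}$.
\end{itemize}
The $i$th bracket of column $j$ \emph{owns} the color $\tau_{i,j}$.
Each vertex of $G$ is an open interval of length $5$, and it is either a layer vertex or a padding vertex.

\paragraph{Layers.}
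The layer vertices are partitioned into the \emph{layers}
\[
  A_0,\ B_0,\ S_1,\ A_1,\ B_1,\ S_2,\ \dots,\ S_n,\ A_n,\ B_n .
\]
Each layer vertex has a positive \emph{height} $y$, and $\lfloor y \rfloor$ is its \emph{level}.
For a row $r$ and $0 \le j \le n+1$, let $\nu(r,j)$ be the number of links $\{(r,j'),(r,j'+1)\}$ with $j' \ge j$, and put
\[
  y(r,j)=2r+\nu(r,j)/n .
\]
Then $\lfloor y(r,j) \rfloor=2r$ and $y(r,j) \ge y(r,j+1)$, with strict inequality exactly when $\{(r,j),(r,j+1)\}$ is a link.

Let $T=2w+2$.
For $0 \le j \le n$ and a main color $c$, we define
\[
  \lambda_j(c)=
  \begin{cases}
    2r   & \text{if } c \in \{\sigma_r,\alpha_{r,j},\beta_{r,j}\},\\
    2b+1 & \text{if $c$ is owned by a bracket of column $j$ with rows $a,\dots,b$},\\
    2a-1 & \text{if $c$ is owned by a bracket of column $j+1$ with rows $a,\dots,b$},\\
    T+i  & \text{if } c=\xi_i,\\
    T    & \text{otherwise.}
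  \end{cases}
\]
Each of $A_j$ and $B_j$ has $m$ vertices, one of level $\lambda_j(c)$ for every main color $c$.
The three vertices of level $2r$ form an ordered triple, whose heights are
\[
  \bigl(y(r,j+1),\,y(r,j+1),\,y(r,j)\bigr) \text{ in } A_j,
  \qquad
  \bigl(y(r,j+1),\,y(r,j),\,y(r,j)\bigr) \text{ in } B_j .
\]
Every other vertex of $A_j \cup B_j$ has height equal to its level.
The layer $S_j$ has a vertex $u_{r,j}$ of height $y(r,j)$ for each row $r$, and a vertex of height $\lambda_j(c)$ for each color $c$ with $\lambda_j(c) \ge T$.

Let $M=T+k-k_0+1$, which exceeds all heights.
A vertex of height $y$ has its left endpoint at
\[
  15j-8+\tfrac{y}{M} \ \text{ in } S_j, \qquad
  15j-3+\tfrac{y}{M} \ \text{ in } A_j, \qquad
  15j+2+\tfrac{y}{M} \ \text{ in } B_j .
\]
Thus each layer is a clique, and there are no edges between nonconsecutive layers.
A vertex of height $y$ is adjacent to a vertex of height $y'$ in the next layer if and only if $y>y'$.
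In other words, the height of a color cannot decrease from one layer to the next.

The idea is that $\sigma_r$ cannot be used on both $u_{r,j}$ and $u_{r,j+1}$ if the corresponding cells form a link, since its height would have to decrease.
One of the two vertices then needs a bracket color, which plays the role of a token.

\paragraph{Padding.}
For each integer $x$ with $-5 \le x \le 15n+5$, there is a padding vertex $v_x=(x,x+5)$.
We also add second copies $v'_{-5}$ and $v'_{15n+5}$ of the first and the last of these intervals.
This completes $G$.
It contains the $k$-cliques
\[
  K^-=A_0 \cup \{v'_{-5},v_{-5},\dots,v_{-1}\},
  \qquad
  K^+=B_n \cup \{v_{15n+1},\dots,v_{15n+5},v'_{15n+5}\}.
\]

\paragraph{Colorings of the padding.}
For $0 \le j \le n$, define a sequence of padding colors by
\[
  \gamma_j=(\gamma_j(0),\dots,\gamma_j(5))=(0,2,4,1,3,5)+5j \pmod 6 .
\]
Let $0 \le \eta \le 5n-1$.
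Every integer $x$ can be written uniquely as $3i+5s$ with $i \in \mathbb{Z}$ and $s \in \{0,1,2\}$.
Give $v_x$ the \emph{label} $i$ if $s=0$ and $i>\eta$, and the label $i-1$ otherwise.
Let $g_\eta(v_x)$ be this label modulo $6$, and put $g_\eta(v'_{-5})=\gamma_0(5)$ and $g_\eta(v'_{15n+5})=\gamma_n(0)$.

\begin{lemma}
\label{lem:padding}
The map $g_\eta$ is a coloring of the padding vertices with the following properties.
\begin{enumerate}
  \setlength{\itemsep}{0pt}
  \item The colors of $(v_{p-5},\dots,v_p)$ form $\gamma_j$, where $p=15j$ if $\eta \ge 5j$ and $p=15j+5$ otherwise.
  \item No vertex of color $\eta \bmod 6$ meets the interval $(3\eta,3\eta+8)$.
  \item If $\eta<5n-1$, then $g_\eta$ and $g_{\eta+1}$ differ only at $v_{3\eta+3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The six labels in (1) are $5j+(-6,-4,-2,-5,-3,-1)$ in the first case and $5j+(0,-4,-2,1,-3,-1)$ in the second.
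Both sequences equal $\gamma_j$ modulo $6$.
With $j=0$ and $j=n$, this also shows that the two copies differ in color from their padding neighbors.

The vertices with label $i$ are, as far as they exist, $v_{3i}$ if $i>\eta$, $v_{3i+3}$ if $i<\eta$, and always $v_{3i+8}$ and $v_{3i+13}$.
They are pairwise disjoint and lie in $(3i,3i+18)$.
These ranges are disjoint for distinct labels that are congruent modulo $6$, so $g_\eta$ is a coloring.
The same description gives (2), and (3) is immediate.
\end{proof}

\paragraph{Colorings of the layers.}
Let $\pi$ be a feasible placement, and let $X \subseteq \cov(\pi)$ contain an end of every link.
We define a map $f_{\pi,X}$ on the layer vertices as follows.
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item The triple of level $2r$ in $A_j$ gets $(\alpha_{r,j},\sigma_r,\beta_{r,j})$ if $(r,j) \in X$, and $(\alpha_{r,j},\beta_{r,j},\sigma_r)$ otherwise.
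  \item The triple of level $2r$ in $B_j$ gets $(\alpha_{r,j},\sigma_r,\beta_{r,j})$ if $(r,j+1) \in X$, and $(\sigma_r,\alpha_{r,j},\beta_{r,j})$ otherwise.
  \item If $(r,j) \in \cov(\pi)$, then $u_{r,j}$ gets the color owned by the first bracket whose token is on $(r,j)$. Otherwise it gets $\sigma_r$.
  \item Every other layer vertex gets the color for which it was created.
\end{itemize}

\begin{lemma}
\label{lem:proper}
The map $f_{\pi,X}$ is a coloring of the layer vertices with main colors.
\end{lemma}
\begin{proof}
The colors within a layer are distinct, so it suffices to check that no height decreases.

From $A_j$ to $B_j$, only the triples need attention.
The color $\alpha_{r,j}$ has the lower of the two heights in $A_j$, and $\beta_{r,j}$ has the higher one in $B_j$.
The height of $\sigma_r$ could decrease only if $\{(r,j),(r,j+1)\}$ were a link with no end in $X$.

Next consider a color $c$ used in $S_j$.
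If $c=\sigma_r$, then $(r,j) \notin X$, and $c$ has height $y(r,j)$ in each of $B_{j-1}$, $S_j$, and $A_j$.
If $c$ is used on $u_{r,j}$ and owned by a bracket of column $j$ with rows $a,\dots,b$, then its three heights are $2a-1<y(r,j)<2b+1$.
Otherwise $\lambda_j(c) \ge T$.
Then $c$ has height $\lambda_j(c)$ in $S_j$ and in $A_j$, and at most this height in $B_{j-1}$.
\end{proof}

We let $f_\pi$ be the $k$-coloring of $G$ that combines $f_{\pi,\cov(\pi)}$ with $g_0$.

\begin{lemma}
\label{lem:structure}
The graph $G$ is $(k-k_0)$-connected, and its only $k$-cliques are $K^-$ and $K^+$.
\end{lemma}
\begin{proof}
The intervals of a clique have a common non-integer point.
By Lemma~\ref{lem:proper}, at most $m$ layer vertices contain this point.
At most five padding vertices contain it, unless it lies in $(-1,0)$ or $(15n+5,15n+6)$.
In these two cases the clique is contained in $K^-$ or $K^+$.

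If $G-U$ is disconnected, then some point $x$ lies between two intervals of $G-U$ and in none of its intervals.
Necessarily $0 \le x \le 15n+5$, so $x$ lies in at least four padding vertices.
The vertices created for an extra color cover $[0,15n+5]$ except for their endpoints, and different extra colors have different endpoints.
Hence $|U| \ge 4+(k-k_0-1)$.
\end{proof}

\subsection{From placements to colorings}
\label{ssec:forward}

The padding can supply a free color to one layer at a time, and this suffices to recolor that layer at will.

\begin{lemma}
\label{lem:one-layer}
Let $f$ and $f'$ be $k$-colorings of $G$ that equal $g_0$ on the padding and use main colors on the layers.
If they differ only in one layer $Q \notin \{A_0,B_n\}$, then $f \sevstep f'$.
\end{lemma}
\begin{proof}
The left endpoints of $Q$ lie in $(z,z+1)$ for an integer $z$ with $2 \le z \le 15n-3$.
Let $\eta=\lfloor z/3 \rfloor$.
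Then all intervals of $Q$ lie in $(3\eta,3\eta+8)$.
By Lemma~\ref{lem:padding}, we can recolor the padding from $g_0$ to $g_\eta$, after which the color $\eta \bmod 6$ is available for every vertex of $Q$.

On the vertices where $f$ and $f'$ differ, draw an arc from $u$ to $u'$ if $f'(u)=f(u')$.
Since $Q$ is a clique, this digraph is a disjoint union of directed paths and cycles.
The vertices of a path can take their final colors one by one, starting from its last vertex.
On a cycle, we give one vertex the color $\eta \bmod 6$, treat the others as a path, and then give the first vertex its final color.
At the end, we return the padding to $g_0$.
\end{proof}

\begin{lemma}
\label{lem:forward}
If $\pi \sevstep \pi'$, then $f_\pi \sevstep f_{\pi'}$.
\end{lemma}
\begin{proof}
We may assume that $\pi$ and $\pi'$ differ only in column $j$.
Since a link has at most one end in that column, $X=\cov(\pi) \cap \cov(\pi')$ contains an end of every link.
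Consider the colorings
\[
  f_{\pi,\cov(\pi)}, \quad f_{\pi,X}, \quad f_{\pi',X}, \quad f_{\pi',\cov(\pi')} .
\]
The middle two differ only in $S_j$.
The first two differ only in $B_{j-1}$ and $A_j$, and so do the last two.
As there is no edge between $B_{j-1}$ and $A_j$, these layers can be changed one after the other.
Five applications of Lemma~\ref{lem:one-layer} prove the statement.
\end{proof}

\subsection{Gates and the counting argument}
\label{ssec:gates}

In a general recoloring sequence, padding vertices may take main colors and layer vertices may take padding colors.
We do not try to describe all such colorings.
Instead, we show that the patterns $\gamma_j$ survive, and we count the colors between them.

Let $f$ be a $k$-coloring of $G$, and let $0 \le j \le n$.
For $p \in \{15j,15j+5\}$, we say that \emph{gate $j$ stands at $p$} if
\[
  (f(v_{p-5}),\dots,f(v_p))=\gamma_j .
\]
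A gate cannot stand at both positions, because $\gamma_j(0) \ne \gamma_j(5)$.
The \emph{layer of the gate} is $A_j$ if $p=15j$, and $B_j$ if $p=15j+5$.
In both cases, its left endpoints lie in $(p-3,p-2)$, and so its vertices are adjacent to all of $v_{p-5},\dots,v_p$.
Hence this layer contains each main color $c$ exactly once.
We denote by $h_j(c)$ the height of its vertex of color $c$.

We call $f$ \emph{gated} if every gate stands at one of its two positions and $f$ agrees with $g_0$ on the padding vertices of $K^- \cup K^+$.
By Lemma~\ref{lem:padding}, each $f_\pi$ is gated.

Suppose that $f$ is gated and that gates $j-1$ and $j$ stand at $p$ and $p'$.
The \emph{length of zone $j$} is $\ell=(p'-p)/5 \in \{2,3,4\}$.
A vertex is \emph{inner} for this zone if its left endpoint lies strictly between $p$ and $p'-5$.
The inner vertices are $5\ell-6$ padding vertices and the vertices of the $\ell-1$ layers between the layers of the two gates.
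One of these layers is $S_j$, and the other $\ell-2$ have $m$ vertices each.

Each padding color can be written as $c=\gamma_{j-1}(s)=\gamma_j(s')$, where
\[
  (s,s') \in \{(0,3),\,(1,4),\,(2,5),\,(3,1),\,(4,2),\,(5,0)\}.
\]
The inner vertices of color $c$ avoid $v_{p-5+s}$ and $v_{p'-5+s'}$, so they are disjoint subintervals of
\begin{equation}
\label{eq:room}
  (p+s,\ p'-5+s').
\end{equation}
Their number is therefore at most $\ell-1$ if $s \le 2$, and at most $\ell-2$ if $s \ge 3$.
The \emph{deficit} of $c$ is this upper bound minus the actual number.

\begin{lemma}
\label{lem:count}
In a gated coloring, the following statements hold for each zone $j$ and its length $\ell$.
\begin{enumerate}
  \setlength{\itemsep}{0pt}
  \item The deficits of the six padding colors sum to at most $\ell-3$. In particular, $\ell \ge 3$.
  \item If $\ell=3$, then each vertex of $S_j$ has a main color $c$, and its height $y$ satisfies $h_{j-1}(c) \le y \le h_j(c)$.
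\end{enumerate}
\end{lemma}
\begin{proof}
The inner vertices of a main color $c$ are disjoint subintervals of
\[
  \bigl(p+2+h_{j-1}(c)/M,\ \ p'-3+h_j(c)/M\bigr),
\]
whose length is $5(\ell-1)+(h_j(c)-h_{j-1}(c))/M<5\ell$.
So there are at most $\ell-1$ of them, and we call $c$ \emph{full} if there are exactly $\ell-1$.
Number the inner vertices of a full color $c$ from left to right by $i=0,\dots,\ell-2$.
The left endpoint of the $i$th one is then at least $p+2+5i+h_{j-1}(c)/M$ and at most $p+2+5i+h_j(c)/M$.
It is not an integer, so this vertex is a layer vertex, and its height is between $h_{j-1}(c)$ and $h_j(c)$.
Moreover, these $\ell-1$ vertices lie in different layers.
Thus every full color appears in $S_j$, and at most $|S_j|$ colors are full.

It follows that at most $(\ell-2)m+|S_j|$ inner vertices have main colors.
This is exactly the number of inner layer vertices, so at least $5\ell-6$ inner vertices have padding colors.
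The upper bounds for the padding colors sum to $3(\ell-1)+3(\ell-2)=6\ell-9$.
Hence the deficits sum to at most $(6\ell-9)-(5\ell-6)=\ell-3$.

If $\ell=3$, then all these estimates are tight.
In particular, exactly $|S_j|$ colors are full, and they are the colors of $S_j$.
This gives (2).
\end{proof}

A zone of length $4$ thus has one unit of slack, and a zone of length $3$ has none.
The next lemma shows that the only way to disturb a gate is to move it to its other position.

\begin{lemma}
\label{lem:gate}
If $f$ is gated and $f \onestep f'$, then $f'$ is gated.
Furthermore, either no gate moves and all functions $h_j$ are unchanged, or exactly one gate moves and the recolored vertex is a padding vertex.
\end{lemma}
\begin{proof}
The vertices of $K^- \cup K^+$ cannot be recolored.
Let gate $j$ stand at $p$ in $f$, and write $\gamma=\gamma_j$.
Each vertex in the layer of the gate, and each of $v_{p-4},\dots,v_{p-1}$, has neighbors of all $k-1$ other colors.
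Hence none of them can be recolored.
The vertex $v_p$ can change only to $\gamma(0)$, and $v_{p-5}$ only to $\gamma(5)$.
Different gates use different vertices, so it suffices to show that gate $j$ stands at its other position after either of these two changes.

Assume first that $v_p$ changes to $\gamma(0)$.
Then no vertex meeting $(p,p+5)$ has the color $\gamma(0)$ in $f$.
If $j=n$, then $p=15n$ because $v_{15n+5} \in K^+$.
As $v_{p+1},\dots,v_{p+5}$ belong to $K^+$, they have the colors $\gamma(1),\dots,\gamma(5)$, and we are done.

Let $j<n$, and consider zone $j+1$ in $f$, with length $\ell$ and with gate $j+1$ at $p'$.
By \eqref{eq:room} with $(s,s')=(0,3)$, the inner vertices of color $\gamma(0)$ lie in $(p+5,p'-2)$.
This interval has length $5\ell-7$, so $\gamma(0)$ has deficit at least $1$.
By Lemma~\ref{lem:count}, we have $\ell=4$, hence $p=15j$, and no other color has a positive deficit.
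In particular, $\gamma(5)$ is used on two inner vertices, which lie in $(p+5,p+15)$ by \eqref{eq:room}.
One of them must be $v_{p+5}$, and so $f(v_{p+5})=\gamma(5)$.

The remaining colors are now forced one after another, as shown below.
All vertices in the first column meet $(p,p+5)$, which excludes $\gamma(0)$, and the neighbors in the second column exclude the other alternatives.
\[
\begin{array}{c|c|c}
  \text{vertices} & \text{neighbors} & \text{colors in } f\\ \hline
  v_{p+1} & v_{p-3},\dots,v_p \text{ and } A_j & \gamma(1)\\
  v_{p+2} & v_{p-2},\dots,v_{p+1} \text{ and } A_j & \gamma(2)\\
  B_j     & v_{p-2},\dots,v_{p+2} & \text{all main colors}\\
  v_{p+3} & v_{p-1},\dots,v_{p+2} \text{ and } B_j & \gamma(3)\\
  v_{p+4} & v_p,\dots,v_{p+3} \text{ and } B_j & \gamma(4)
\end{array}
\]
Therefore gate $j$ stands at $p+5$ in $f'$.

The case where $v_{p-5}$ changes to $\gamma(5)$ is the mirror image.
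Here $\gamma(5)$ is absent from $(p-5,p)$ in $f$.
If $j=0$, then $p=5$, and the colors of $K^-$ give the claim.
Otherwise, \eqref{eq:room} with $(s,s')=(2,5)$ shows that $\gamma(5)$ has deficit at least $1$ in zone $j$.
So this zone has length $4$ and $p=15j+5$.
The color $\gamma(0)$ is then used twice in $(p-15,p-5)$, which gives $f(v_{p-10})=\gamma(0)$.
As above, $v_{p-6}$, $v_{p-7}$, $A_j$, $v_{p-8}$, and $v_{p-9}$ are forced in turn to have $\gamma(4)$, $\gamma(3)$, the main colors, $\gamma(2)$, and $\gamma(1)$.
Thus gate $j$ stands at $p-5$ in $f'$.
\end{proof}

\subsection{From colorings to placements}
\label{ssec:backward}

We call a gated coloring \emph{regular} if $\lfloor h_j(c) \rfloor=\lambda_j(c)$ for all $j$ and all main colors $c$.
Each $f_\pi$ is regular by definition.

\begin{lemma}
\label{lem:regular}
If $f$ is regular and $f \onestep f'$, then $f'$ is regular.
If gate $j$ moves to the right in this step, then no value $h_j(c)$ decreases; if it moves to the left, then no value $h_j(c)$ increases.
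\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gate}, we may assume that gate $j$ moves and that the layers keep their colors.
One of $A_j$ and $B_j$ is the layer of the gate in $f$, and the other is its layer in $f'$.
Hence both contain every main color.
The height of each main color in $A_j$ is at most its height in $B_j$, which gives the second statement.
The same inequality holds for levels.
Since the levels in $A_j$ and in $B_j$ have the same sum, every main color has the same level in both layers.
\end{proof}

Let $f$ be regular.
For a link $\{(r,j),(r,j+1)\}$, the value $h_j(\sigma_r)$ is one of the two heights $y(r,j+1)<y(r,j)$ of level $2r$.
We say that the link \emph{charges} the cell $(r,j)$ if $h_j(\sigma_r)=y(r,j+1)$, and that it charges $(r,j+1)$ otherwise.
Let $X(f)$ be the set of charged cells.
It contains an end of every link, so any placement that covers $X(f)$ is feasible.

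Observe that $X(f_\pi) \subseteq \cov(\pi)$.
Indeed, in $f_\pi$ the layer of gate $j \ge 1$ is $B_j$.
The link above therefore charges $(r,j+1)$ if $\pi$ covers this cell, and otherwise it charges $(r,j)$, which $\pi$ must then cover.

\begin{lemma}
\label{lem:decode}
If $f$ is regular and zone $j$ has length $3$, then the tokens of column $j$ can be placed so as to cover all cells of $X(f)$ in that column.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:count}\,(2) throughout.
Each vertex of $S_j$ with height at least $T$ has a color $c$ with $\lambda_j(c) \ge T$.
There are as many such vertices as such colors, so these vertices use all of them.

Let $(r,j) \in X(f)$ and $c=f(u_{r,j})$.
We have just seen that $\lambda_j(c)<T$.
Since
\begin{equation}
\label{eq:sandwich}
  h_{j-1}(c) \le y(r,j) \le h_j(c),
\end{equation}
we also have $\lambda_{j-1}(c)<T$.
By the definition of $\lambda$, the only colors with both properties are the signal colors and the colors owned by the brackets of column $j$.

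Suppose that $c$ is a signal color.
Comparing levels in \eqref{eq:sandwich} gives $c=\sigma_r$.
If $(r,j)$ is charged by the link on its right, then $h_j(\sigma_r)<y(r,j)$.
If it is charged by the link on its left, then $h_{j-1}(\sigma_r)>y(r,j)$.
Both possibilities contradict \eqref{eq:sandwich}.

Thus $c$ is owned by a bracket of column $j$, say with rows $a,\dots,b$.
Now \eqref{eq:sandwich} gives $2a-1 \le 2r \le 2b+1$, and so the bracket contains $(r,j)$.
We put its token there.
Different cells use different tokens because $S_j$ is a clique.
\end{proof}

\begin{lemma}
\label{lem:backward}
If $f_\pi \sevstep f_{\pi'}$, then $\pi \sevstep \pi'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, all colorings in a sequence from $f_\pi$ to $f_{\pi'}$ are regular.
For each such coloring $f$, we find a placement $\rho$ with $\pi \sevstep \rho$ and $X(f) \subseteq \cov(\rho)$.
For $f=f_\pi$, we take $\rho=\pi$.

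Assume that $\rho$ has been found for $f$, and let $f'$ be the next coloring.
If $X(f')=X(f)$, we keep $\rho$.
Otherwise, some gate $j$ with $1 \le j<n$ has moved.
Suppose that it has moved to the right.
By Lemma~\ref{lem:regular}, all cells of $X(f') \setminus X(f)$ lie in column $j+1$.
In $f'$, gate $j$ stands at $15j+5$, so zone $j+1$ has length at most $3$, and hence exactly $3$ by Lemma~\ref{lem:count}.
By Lemma~\ref{lem:decode}, we can rearrange the tokens of column $j+1$ in $\rho$ to obtain a placement $\rho'$ that covers $X(f')$.
Then $\rho \onestep \rho'$.
If the gate has moved to the left, the same argument applies with column $j$ and zone $j$.

At the end of the sequence, both $\rho$ and $\pi'$ cover $X(f_{\pi'})$.
We change $\rho$ into $\pi'$ one column at a time.
Every intermediate placement covers $X(f_{\pi'})$ and is therefore feasible.
\end{proof}

We can now finish the proof of the main theorem.

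\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an instance of \LCR{} as in Theorem~\ref{thm:boards}, with placements $\pi$ and $\pi'$, we construct $G$, $f_\pi$, and $f_{\pi'}$ in polynomial time.
All intervals have length $5$, so $G$ is a unit interval graph, and it has the additional properties by Lemma~\ref{lem:structure}.
By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, $\pi \sevstep \pi'$ if and only if $f_\pi \sevstep f_{\pi'}$.
\end{proof}

\section{Concluding remarks}

We have shown that \kCR{} is PSPACE-complete on unit interval graphs for every sufficiently large fixed $k$.
This contrasts with the reconfiguration of colorable sets, which can be done in linear time on all interval graphs~\cite{ItoO18}.

Our constant $k_0$ is exponential in the number of forbidden pairs of the digraph in Proposition~\ref{prop:words}, and we have not tried to optimize it.
The number of colors is linear in the height of the board, so hard boards of small height would immediately give a smaller value.
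The method cannot reach $k=4$, as the padding alone uses six colors.
The questions of Bonsma and Paulusma~\cite{BonsmaP19} on four colors, for chordal graphs and for proper interval graphs, thus remain open.

It would also be interesting to locate the threshold in terms of connectivity.
For large $k$, the problem on $(k-c)$-connected unit interval graphs is polynomial-time solvable for $c=2$ and PSPACE-complete for $c=k_0$.
Is it already hard for $c=3$?

\begin{thebibliography}{99}

\bibitem{BonamyB17}
M.~Bonamy and N.~Bousquet.
Token sliding on chordal graphs.
In \emph{WG 2017}, pages 127--139, 2017.

\bibitem{BonamyJLPP14}
M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma.
Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs.
\emph{J. Comb. Optim.}, 27(1):132--143, 2014.

\bibitem{BonsmaC09}
P.~Bonsma and L.~Cereceda.
Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances.
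\emph{Theor. Comput. Sci.}, 410(50):5215--5226, 2009.

\bibitem{BonsmaP19}
P.~Bonsma and D.~Paulusma.
Using contracted solution graphs for solving reconfiguration problems.
\emph{Acta Informatica}, 56:619--648, 2019. arXiv:1509.06357.

\bibitem{BosekZ22}
B.~Bosek and A.~Zych-Pawlewicz.
Recoloring unit interval graphs with logarithmic recourse budget.
arXiv:2202.08006, 2022.

\bibitem{CerecedaHJ11}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Finding paths between 3-colorings.
\emph{J. Graph Theory}, 67(1):69--82, 2011.

\bibitem{Golumbic04}
M.~C. Golumbic.
\emph{Algorithmic Graph Theory and Perfect Graphs}.
Elsevier, second edition, 2004.

\bibitem{HaddadanIMNOST16}
A.~Haddadan, T.~Ito, A.~E. Mouawad, N.~Nishimura, H.~Ono, A.~Suzuki, and Y.~Tebbal.
The complexity of dominating set reconfiguration.
\emph{Theor. Comput. Sci.}, 651:37--49, 2016.

\bibitem{HatanakaIZ15}
T.~Hatanaka, T.~Ito, and X.~Zhou.
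The list coloring reconfiguration problem for bounded pathwidth graphs.
\emph{IEICE Trans. Fundamentals}, E98-A(6):1168--1178, 2015. arXiv:1407.4235.

\bibitem{HatanakaIZ19}
T.~Hatanaka, T.~Ito, and X.~Zhou.
The coloring reconfiguration problem on specific graph classes.
\emph{IEICE Trans. Inf. Syst.}, E102-D(3):423--429, 2019.

\bibitem{HearnD05}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theor. Comput. Sci.}, 343(1--2):72--96, 2005.

\bibitem{Heuvel13}
J.~van den Heuvel.
The complexity of change.
In \emph{Surveys in Combinatorics 2013}, pages 127--160. Cambridge University Press, 2013.

\bibitem{ItoO18}
T.~Ito and Y.~Otachi.
Reconfiguration of colorable sets in classes of perfect graphs.
In \emph{SWAT 2018}, volume 101 of LIPIcs, article 27, 2018. arXiv:1802.06511.

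\bibitem{KaminskiMM12}
M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}.
Complexity of independent set reconfigurability problems.
\emph{Theor. Comput. Sci.}, 439:9--15, 2012.

\bibitem{Marx06}
D.~Marx.
Precoloring extension on unit interval graphs.
\emph{Discrete Appl. Math.}, 154(6):995--1002, 2006.

\bibitem{Nishimura18}
N.~Nishimura.
Introduction to reconfiguration.
\emph{Algorithms}, 11(4):52, 2018.

\bibitem{Wrochna18}
M.~Wrochna.
Reconfiguration in bounded bandwidth and tree-depth.
\emph{J. Comput. Syst. Sci.}, 93:1--10, 2018. arXiv:1405.0847.

\end{thebibliography}

\end{document}
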